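\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ACi}{\ensuremath{\mathsf{AC}^1}}
\newcommand{\NCi}{\ensuremath{\mathsf{NC}^1}}
\newcommand{\PT}{\ensuremath{\mathsf{P}}}
\newcommand{\IPC}{\ensuremath{\mathrm{IPC}}}
\newcommand{\IPCi}{\ensuremath{\mathrm{IPC}_1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lad}{\mathcal{L}}
\DeclareMathOperator{\mex}{mex}
\DeclareMathOperator{\val}{val}

\title[A short proof of $\mathsf{AC}^1$-completeness]{A short proof that
model checking for intuitionistic logic with one variable is
$\mathsf{AC}^1$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mundhenk and Wei\ss{} that model
checking for one-variable intuitionistic formulas is complete for
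logspace-uniform \ACi. For the lower bound, a circuit with alternating layers
of not-gates and and-gates is itself used as the Kripke model. The upper bound
needs neither Nishimura's classification of formulas nor the operation table of
the Rieger-Nishimura lattice. All logical facts are derived from the definition
of Kripke semantics.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In intuitionistic propositional logic \IPC, the truth of an implication at a
state of a Kripke model depends on all states accessible from it. This shows in
the cost of evaluating a formula. Classical formula evaluation is
\NCi-complete~\cite{Buss}, while model checking for \IPC{} is \PT-complete as
soon as two variables are allowed~\cite{MW12}. Mundhenk and
Wei\ss{}~\cite{MW,MW11} proved that for the one-variable fragment \IPCi{} the
problem is \ACi-complete.\footnote{Comparisons and statement numbers refer to
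the extended version~\cite{MW}, which contains the simplest earlier proof known
to us. We have not been able to consult the journal version~\cite{MW14}.}

Their proof starts from Nishimura's classification of the formulas with one
variable~\cite{Nish}. For the upper bound, a table of about sixty identities is
used to bound and to compute the normal form of a formula. For the lower bound,
an alternating graph is wired, slice by slice, to a copy of a canonical model,
and two inductions determine the so-called model indices of the resulting
states.

We shorten the argument in three places.
\begin{enumerate}
\item The index of a state is \emph{defined} as the number of the first formula
in a fixed sequence that the state satisfies. The structure of one-variable
models then follows in a few lines, together with a one-line recursion for the
index (Lemma~\ref{lem:index}). No classification of formulas is needed.
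\item A direct induction with a single nontrivial case shows that short formulas
cannot tell large indices apart (Lemma~\ref{lem:length}). This removes the
table.
\item No canonical model is attached to the circuit in the reduction. If every
slice has a true gate and a false gate, then the lower slices already supply all
the indices that are needed, and one invariant proves correctness
(Proposition~\ref{prop:gates}).
\end{enumerate}

Several ideas are taken over from~\cite{MW}: encoding truth values by indices,
forcing transitivity by adding all edges that skip a slice, and splitting the
algorithm into a stack computation on the formula and logarithmically many
rounds on the model. The formulas and the ladder of Section~\ref{sec:props} go
back to Rieger~\cite{Rieger} and Nishimura~\cite{Nish}. Apart from textbook
facts on circuits, the only result we import is the general simulation of stack
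machines in Theorem~\ref{thm:stack}, on which~\cite{MW} relies as well.

Section~\ref{sec:prelims} fixes the notation, and Section~\ref{sec:props} proves
what we need about formulas and models. The reduction and the algorithm are
given in Section~\ref{sec:complexity} and are combined in
Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelims}

\subsection*{Complexity (see e.g.~\cite{Vollmer})}
A set belongs to \ACi{} if it is decided by a logspace-uniform family of
circuits of polynomial size and depth $O(\log n)$, built from not-gates and from
and- and or-gates of arbitrary positive fan-in. Such families compute all
logspace functions, and the functions they compute are closed under composition.
Hardness refers to logspace many-one reductions. Logarithms have base~$2$.

\begin{theorem}[\cite{Sud,Ruzzo}, see also \cite{Venk}]\label{thm:stack}
If a set is decided in polynomial time by a deterministic Turing machine with
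logarithmic work space and an additional unbounded stack, then it is in \ACi.
\end{theorem}

\subsection*{Intuitionistic Propositional Logic}
Formulas are built from the variable $a$ and the constant $\bot$ with the binary
connectives $\land$, $\lor$ and $\to$. Let $\ell(\alpha)$ be the number of
occurrences of $a$ and $\bot$ in $\alpha$.

A \emph{Kripke model} $\M=(U,\preceq,\xi)$ consists of a finite nonempty set $U$
of states, a reflexive and transitive relation $\preceq$ on $U$, and a set
$\xi(a)\subseteq U$. We say that $w$ \emph{sees} $v$ if $w\preceq v$, and we
require that states in $\xi(a)$ see only states in $\xi(a)$. The variable $a$
holds at the states in $\xi(a)$, the constant $\bot$ holds nowhere, $\land$ and
$\lor$ are evaluated classically at each state, and
\[
\M,w\models\beta\to\gamma
\quad\text{iff}\quad
\text{$w$ sees no state where $\beta$ holds and $\gamma$ fails.}
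\]
An immediate induction gives \emph{monotonicity}: a formula that holds at $w$
holds at every state that $w$ sees.

\subsection*{The Model Checking Problem}
Formulas are written as fully parenthesized strings, and $\preceq$ is given as a
Boolean matrix.

\medskip
\begin{tabular}{ll}
\textsl{Problem:} & \IPCi-\textsc{Mc}\\
\textsl{Input:} & a formula $\alpha$, a Kripke model $\M$, and a state $s$ of $\M$\\
\textsl{Question:} & does $\M,s\models\alpha$ hold?
\end{tabular}

\section{Properties of \IPCi}\label{sec:props}

\subsection*{Formulas on the ladder}
The \emph{Rieger-Nishimura ladder} $\Lad$ has the states $0,1,2,\ldots$ The
variable $a$ holds at $0$ only, and $r$ sees exactly the states in
\[
N(r):=\{0,1,\ldots,r-2\}\cup\{r\}.
\]
In particular $N(0)=\{0\}$ and $N(1)=\{1\}$. Except for being infinite, $\Lad$
is a Kripke model. Satisfaction is defined as before, and monotonicity holds. We
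call a formula \emph{full} if it holds at every state of $\Lad$. The first lemma
takes the place of \cite[Lemma~3.2]{MW}.

\begin{lemma}\label{lem:length}
If $\alpha$ is not full and $\Lad,r\models\alpha$, then
$\ell(\alpha)\geq 2^{r/3}$. Consequently, every formula $\alpha$ with
$\ell(\alpha)<2^{K/3}$ has the same truth value at all states $r\geq K$
of~$\Lad$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$, for all $r$ simultaneously. If $\alpha$ is atomic,
then $\alpha=a$ and $r=0$. If $\alpha=\beta\land\gamma$, then both parts hold at
$r$ and one of them is not full. If $\alpha=\beta\lor\gamma$, then neither part
is full and one of them holds at $r$. In both cases the induction hypothesis for
that part gives the bound.

Let $\alpha=\beta\to\gamma$. As $\alpha$ is not full, there is a state $q$ where
$\beta$ holds and $\gamma$ fails. So $\gamma$ is not full, and we are done by
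induction if $\gamma$ holds at $r$. We are also done if $r<3$, because
$\ell(\alpha)\geq2$. Assume therefore that $r\geq3$ and that $\gamma$ fails
at~$r$. Then $\beta$ fails at $r$, so $\beta$ is not full either.

Since $\alpha$ holds at $r$, the state $r$ does not see $q$, and hence
$q\geq r-1$. Thus both $q$ and $r$ see $r-3$. By monotonicity, $\beta$ and
$\beta\to\gamma$ hold at $r-3$, and so does $\gamma$. The induction hypothesis
yields
\[
\ell(\alpha)=\ell(\beta)+\ell(\gamma)\geq 2\cdot2^{(r-3)/3}=2^{r/3}.
\]

For the second statement, note that if $\ell(\alpha)<2^{K/3}$ and $\alpha$ holds
at some $r\geq K$, then $\alpha$ must be full.
\end{proof}

\begin{lemma}\label{lem:ladder}
The set $\{\langle\alpha,r\rangle\mid\Lad,r\models\alpha\}$, with $r$ written in
binary, is in \ACi.
\end{lemma}

\begin{proof}
Let $K=3\lceil\log(\ell(\alpha)+1)\rceil$. By Lemma~\ref{lem:length} it suffices
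to evaluate $\alpha$ at $\min(r,K)$. Represent each subformula by the vector of
its truth values at $0,\ldots,K$. These states see no state greater than $K$.
Hence the vector of $\beta\star\gamma$, for $\star\in\{\land,\lor,\to\}$, is
computed in logarithmic space from the vectors of $\beta$ and $\gamma$ by the
definition of $\models$.

Read $\alpha$ from left to right and push its symbols on a stack, with $a$ and
$\bot$ replaced by their vectors. At each closing parenthesis, replace the
topmost expression $(X\star Y)$ by the resulting vector. This produces the
vector of $\alpha$ in polynomial time, and Theorem~\ref{thm:stack} applies.
\end{proof}

\subsection*{The index of a state}
The \emph{Rieger-Nishimura formulas} are given by
\[
\varphi_0:=a,\qquad \psi_0:=\bot,\qquad
\varphi_{k+1}:=\varphi_k\to\psi_k,\qquad
\psi_{k+1}:=\varphi_k\lor\psi_k .
\]
The \emph{index} of a state $w$ of a Kripke model $\M$ is
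\[
h(w):=\min\{k\mid \M,w\models\varphi_k\},
\]
where $\min\emptyset=\infty$.\footnote{The model index of~\cite{MW}, which is
defined there by a recursion with four cases, corresponds to $h(w)+1$.} Since
$\psi_k$ is the disjunction of $\varphi_{k-1},\ldots,\varphi_0,\bot$, the states
where $\varphi_k$ holds and $\psi_k$ fails are exactly those of index $k$.
Therefore
\begin{equation}\label{eq:sees}
\M,w\not\models\varphi_{k+1}
\quad\text{iff}\quad
\text{$w$ sees a state of index $k$.}
\end{equation}
As in the Sprague-Grundy theory of games, $\mex S$ denotes the least nonnegative
integer that is not in $S$.

\begin{lemma}\label{lem:index}
Every state $w$ of a Kripke model has finite index, and
\begin{enumerate}
\item[(i)] $\{h(v)\mid w\preceq v\}=N(h(w))$,
\item[(ii)] if $w\notin\xi(a)$, then
$h(w)=1+\mex\{h(v)\mid w\preceq v,\ v\neq w\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:sees}, a state of infinite index would see states of all finite
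indices, which is impossible in a finite model. Let $r=h(w)$. As
$\varphi_1,\ldots,\varphi_{r-1}$ fail at $w$, it sees the indices
$0,\ldots,r-2$ by~\eqref{eq:sees}. As $\varphi_r$ holds at $w$, it does not see
the index $r-1$, again by~\eqref{eq:sees}, and it sees no index greater than $r$
by monotonicity. Finally, $w$ sees itself. This proves~(i).

If $w\notin\xi(a)$, then $r\geq1$. The set in~(ii) contains $0,\ldots,r-2$ but
not $r-1$, so its $\mex$ is $r-1$.
\end{proof}

Part~(i) gives the well-known universal property of the ladder (see
\cite[Proposition~8]{BCGJ} and \cite[Theorem~3.5]{MW}).

\begin{theorem}\label{thm:transfer}
For every formula $\alpha$ and every state $w$ of a Kripke model $\M$,
\[
\M,w\models\alpha\quad\text{iff}\quad\Lad,h(w)\models\alpha .
\]
\end{theorem}

\begin{proof}
We use induction on $\alpha$. The variable $a=\varphi_0$ holds at $w$ iff
$h(w)=0$, and the cases $\bot$, $\land$, $\lor$ are immediate. By the induction
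hypothesis and Lemma~\ref{lem:index}(i), $w$ sees a state where $\beta$ holds
and $\gamma$ fails iff $N(h(w))$ contains such a state of $\Lad$. This settles
the case $\beta\to\gamma$.
\end{proof}

\section{The complexity of model checking for \IPCi}\label{sec:complexity}

We bring circuits into a layered form, read them as Kripke models, and show that
the index of a gate reveals its value. The two bounds follow.

\subsection{Slice circuits}
A \emph{slice circuit} is a Boolean circuit without variables whose gates are
partitioned into slices $V_0,\ldots,V_m$ such that
\begin{itemize}
\item the gates in $V_0$ are constants,
\item for $i\geq1$, the gates in $V_i$ take their inputs from $V_{i-1}$, and
they are not-gates if $i$ is odd and and-gates if $i$ is even,
\item every slice contains a true gate and a false gate.
\end{itemize}
This form is obtained by the usual unrolling of a circuit.

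\begin{lemma}\label{lem:slices}
Let $A\in\ACi$. From a word $x$ one can compute in logarithmic space a slice
circuit with slices $V_0,\ldots,V_{2d}$, where $d=O(\log|x|)$, and a gate
$s\in V_{2d}$ that is true iff $x\in A$.
\end{lemma}

\begin{proof}
Take the circuit for $A$ on inputs of length $|x|$ and rewrite it with nor-gates
only: a not-gate is a unary nor, an or-gate is a negated nor, and an and-gate is
the nor of its negated inputs. Replace the input gates, according to $x$, by two
constant gates $\mathbf0$ and $\mathbf1$; both are included even if one is
unused. Let $V$ be the set of all gates, $o$ the output gate, and $I(v)$ the set
of inputs of $v$. The constants have depth $0$, and any other gate has depth one
more than its deepest input. All depths are at most $d$, for a fixed multiple
$d$ of $\lceil\log(|x|+2)\rceil$.

Now put $I(\mathbf0):=\{\mathbf1\}$ and $I(\mathbf1):=\{\mathbf0\}$, keeping the
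depths as they are. Then the values of the gates satisfy
$\val(v)=\bigwedge_{u\in I(v)}\neg\val(u)$ for all $v\in V$. Let $V_i$ consist
of a copy $v_i$ of each $v\in V$. The constant $v_0$ is true iff $v=\mathbf1$,
and for $0\leq t<d$ we set
\[
v_{2t+1}:=\neg v_{2t},\qquad
v_{2t+2}:=\bigwedge_{u\in I(v)}u_{2t+1}.
\]
If $v$ has depth at most $t+1$, then every $u\in I(v)$ has depth at most $t$. By
induction on $t$, therefore, $v_{2t}$ has the value $\val(v)$ whenever $v$ has
depth at most $t$. In particular, the copies of $\mathbf0$ and $\mathbf1$ have
opposite values in every slice, and $s:=o_{2d}$ is true iff $x\in A$. All steps
are local replacements and need only logarithmic space.
\end{proof}

\subsection{Slice circuits as Kripke models}
Let $C$ be a slice circuit. The states of the model $\M_C$ are the gates of $C$,
and $\xi(a)$ is the set of true gates in~$V_0$. A gate in $V_i$ sees
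\begin{center}
itself, its inputs, and all gates in $V_0\cup\cdots\cup V_{i-2}$.
\end{center}
The edges of the last kind are the pseudotransitive edges of~\cite{MW}. The
relation is transitive, because two steps that are not loops descend by at least
two slices. The gates in $V_0$ see only themselves. Hence $\M_C$ is a Kripke
model, and it can be computed from $C$ and its slices in logarithmic space.

\begin{proposition}\label{prop:gates}
Let $c_i:=\lfloor 3i/2\rfloor$. In $\M_C$, a gate $g\in V_i$ has index $c_i$ if
it is true, and index $c_i+1$ if it is false.
\end{proposition}

\begin{proof}
We use induction on $i$. A true gate in $V_0$ satisfies $a$ and has index $0$. A
false one has index $1+\mex\emptyset=1$ by Lemma~\ref{lem:index}(ii).

Let $i\geq1$ and $c=c_i$. The indices that occur in
$V_0\cup\cdots\cup V_{i-2}$ are exactly
\[
0,1,\ldots,c-2 .
\]
For $i=1$ this list is empty, as it should be. For $i\geq2$, each slice $V_j$
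with $j\leq i-2$ has a true and a false gate, and so contributes exactly $c_j$
and $c_j+1$. These pairs leave no gap, because the sequence
$(c_j)=(0,1,3,4,6,7,\ldots)$ grows in steps of at most $2$. They end with
$c_{i-2}+1=c-2$.

By Lemma~\ref{lem:index}(ii), $h(g)$ is one more than the $\mex$ of
$0,\ldots,c-2$ together with the indices of the inputs of $g$. We have
$c_{i-1}=c-1$ if $g$ is a not-gate, and $c_{i-1}=c-2$ if $g$ is an and-gate. The
induction hypothesis leaves four possibilities.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllccl}
$g$ & inputs & indices of the inputs & $\mex$ & $h(g)$ & $g$ is\\ \hline
not & false      & $c$                   & $c-1$ & $c$   & true\\
not & true       & $c-1$                 & $c$   & $c+1$ & false\\
and & all true   & $c-2$                 & $c-1$ & $c$   & true\\
and & some false & $c-1$, possibly $c-2$ & $c$   & $c+1$ & false
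\end{tabular}
\end{center}
\medskip

\noindent In each row, $h(g)$ is as claimed.
\end{proof}

\subsection{Lower and upper bounds}

\begin{theorem}\label{thm:lower}
\IPCi-\textup{\textsc{Mc}} is \ACi-hard.
\end{theorem}

\begin{proof}
Let $A\in\ACi$. Given $x$, compute the slice circuit $C$ and the gate
$s\in V_{2d}$ of Lemma~\ref{lem:slices}, and output
\[
\langle\varphi_{3d},\ \M_C,\ s\rangle .
\]
By Proposition~\ref{prop:gates}, $h(s)=3d$ if $x\in A$, and $h(s)=3d+1$
otherwise. By the definition of $h$, the formula $\varphi_{3d}$ holds at $s$ in
the first case and fails in the second.

It remains to print $\varphi_{3d}$. Its syntax tree is the complete binary tree
of depth $3d$. An inner node carries $\lor$ if it is a right child and $\to$
otherwise. A leaf carries $\bot$ if it is a right child and $a$ otherwise. A
traversal only has to store the current path, which takes $O(d)=O(\log|x|)$
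bits.
\end{proof}

\begin{theorem}\label{thm:upper}
\IPCi-\textup{\textsc{Mc}} is in \ACi.
\end{theorem}

\begin{proof}
Let $\langle\alpha,\M,s\rangle$ be an input of length $n$. In logarithmic space
we check that it is well formed and add isolated states until $\M$ has exactly
$n$ states. Put $K=3\lceil\log(n+1)\rceil$ and $r=\min(h(s),K)$. Since
$\ell(\alpha)\leq n<2^{K/3}$, Theorem~\ref{thm:transfer} and
Lemma~\ref{lem:length} give
\[
\M,s\models\alpha\quad\text{iff}\quad\Lad,r\models\alpha .
\]
To find $r$, we compute for all $k<K$ and all states $w$ the truth values
$P_{k,w}$ of $\varphi_k$ and $Q_{k,w}$ of $\psi_k$ at $w$. The bit $P_{0,w}$
says whether $w\in\xi(a)$, the bit $Q_{0,w}$ is false, and
\[
P_{k+1,w}=\bigwedge_{v\in U}\bigl(\neg[w\preceq v]\lor\neg P_{k,v}\lor Q_{k,v}\bigr),
\qquad
Q_{k+1,w}=P_{k,w}\lor Q_{k,w},
\]
where $[w\preceq v]$ is an entry of the given matrix. These equations describe a
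logspace-uniform circuit of polynomial size and depth $O(K)=O(\log n)$. Now $r$
is the least $k<K$ for which $P_{k,s}$ is true, or $K$ if there is none, so it
can be read off in logarithmic space. Finally we apply Lemma~\ref{lem:ladder} to
$\langle\alpha,r\rangle$. Altogether we have composed a constant number of
\ACi{} computations.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together give the result of
Mundhenk and Wei\ss{} \cite[Theorem~6.1(2)]{MW}.

\begin{theorem}
\IPCi-\textup{\textsc{Mc}} is complete for logspace-uniform \ACi{} under
logspace many-one reductions.
\end{theorem}

Both bounds come from the same correspondence between index and depth. Two
slices of a circuit raise the index by three, and the indices below $k$ can be
computed in depth $O(k)$. Formulas of length $n$ separate indices up to
$\Theta(\log n)$ and no further, which is why the depth is logarithmic.

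The reduction uses the bound on the depth only to keep $\varphi_{3d}$ short. For
an arbitrary circuit one can take $d=|V|$ in the proof of
Lemma~\ref{lem:slices}. Proposition~\ref{prop:gates} then reduces the circuit
value problem to the question whether $h(s)=3d$. This also recovers the
\PT-hardness of deciding whether a state has a given index
\cite[Theorem~4.5(2)]{MW}.

\begin{thebibliography}{99}

\bibitem{BCGJ}
N.~Bezhanishvili, D.~Coumans, S.~J. van Gool, and D.~de~Jongh.
Duality and universal models for the meet-implication fragment of IPC.
arXiv:1403.0710.

\bibitem{Buss}
S.~R. Buss.
The Boolean formula value problem is in ALOGTIME.
In \emph{Proc. 19th STOC}, pages 123--131, 1987.

\bibitem{MW}
M.~Mundhenk and F.~Wei\ss.
The model checking problem for intuitionistic propositional logic with one
variable is $\mathsf{AC}^1$-complete.
arXiv:1012.3828.

\bibitem{MW11}
M.~Mundhenk and F.~Wei\ss.
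The model checking problem for propositional intuitionistic logic with one
variable is $\mathsf{AC}^1$-complete.
In \emph{Proc. 28th STACS}, volume~9 of \emph{LIPIcs}, pages 368--379, 2011.

\bibitem{MW12}
M.~Mundhenk and F.~Wei\ss.
Intuitionistic implication makes model checking hard.
\emph{Logical Methods in Computer Science}, 8(2:3):1--29, 2012.

\bibitem{MW14}
M.~Mundhenk and F.~Wei\ss.
An $\mathsf{AC}^1$-complete model checking problem for intuitionistic logic.
\emph{Computational Complexity}, 23, 2014.

\bibitem{Nish}
I.~Nishimura.
On formulas of one variable in intuitionistic propositional calculus.
\emph{J. Symbolic Logic}, 25:327--331, 1960.

\bibitem{Rieger}
L.~Rieger.
On the lattice theory of Brouwerian propositional logic.
\emph{Acta Fac. Rerum Nat. Univ. Carolinae}, 189, 1949.

\bibitem{Ruzzo}
W.~L. Ruzzo.
Tree-size bounded alternation.
\emph{J. Comput. System Sci.}, 21(2):218--235, 1980.

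\bibitem{Sud}
I.~H. Sudborough.
On the tape complexity of deterministic context-free languages.
\emph{J. ACM}, 25(3):405--414, 1978.

\bibitem{Venk}
H.~Venkateswaran.
Properties that characterize LOGCFL.
\emph{J. Comput. System Sci.}, 43(2):380--404, 1991.

\bibitem{Vollmer}
H.~Vollmer.
\emph{Introduction to Circuit Complexity}.
Springer, 1999.

\end{thebibliography}

\end{document}
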